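\documentclass[twoside]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bp}{\bar{p}}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\early}{\mathsf{early}}
\newcommand{\late}{\mathsf{late}}

\begin{document}

\title{A Short Proof of the Upper Bound on the Capacity of Binary Channels with Causal Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A causal jammer watches a binary codeword as it is sent and may flip a $p$-fraction of its bits, deciding on each bit before it sees the next. Dey, Jaggi, Langberg and Sarwate proved an upper bound on the capacity of this channel, and their bound was later shown to be tight. We give a short proof of it for stochastic codes under the average error criterion. The proof compares the transmitted codeword with a single decoy, and uses only a counting bound, Markov's inequality and an exchange of the two codewords. It also shows that exceeding the bound by $\e$ forces an error probability of $\Omega(\e)$, where the original argument gives $\e^{O(1/\e)}$.
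\end{abstract}

\begin{IEEEkeywords}
channel coding, causal adversaries, jamming, converse bounds
\end{IEEEkeywords}

\section{Introduction}

Alice sends Bob a message by transmitting $n$ bits, one after another. Between them sits Calvin, who may flip up to $pn$ of these bits. Calvin knows the code, but he is \emph{causal}: he must settle the fate of the $i$th bit when he has seen only the first $i$. Alice and Bob may each toss private coins, but they share none. At what rates can Bob recover the message reliably?

The converse half of the answer is a theorem of Dey, Jaggi, Langberg and Sarwate~\cite{DJLS13}. This paper gives a simpler proof of that theorem in its full generality. We keep the two-phase shape of their attack, change its second phase, and replace its analysis by three claims of a few lines each.

\subsection{Previous and related work}

\noindent{\bf Random and worst-case noise:} If the flips are independent, the capacity is $1-H(p)$~\cite{Shannon48}. If Calvin sees the whole codeword in advance, rate $1-H(2p)$ is achievable for $p<1/4$~\cite{Gil52,Var57}, and upper bounds come from linear programming~\cite{MRRW77}. The causal model lies between these two.

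\noindent{\bf Causal adversarial model:} Langberg, Jaggi and Dey~\cite{LJD09} introduced the ``wait-and-push'' attack. Calvin listens to a prefix, draws a decoy codeword from the posterior distribution, and moves the rest of the transmission toward the decoy. The ``babble-and-push'' attack of~\cite{DJLS13} adds random noise to the prefix and yields Theorem~\ref{thm:main} below. Chen, Jaggi and Langberg~\cite{CJL15} proved that this bound is achievable.

\noindent{\bf Previous proofs:} For stochastic codes, the proof in~\cite{DJLS13} first shows that the posterior entropy of the message is large with probability $\Omega(\e)$, where $\e$ is the excess rate. A lemma then bounds from below the probability that $\Theta(1/\e)$ posterior samples all carry different messages. Plotkin's bound finds a close pair among the samples, a union bound returns to a single pair, and Chernoff's bound controls the cost of a randomized push. The resulting error probability is $\e^{O(1/\e)}$. For deterministic codes only, a separate argument based on Tur\'an's theorem gives $\Omega(\e)$~\cite{LJD09,DJLS13}.

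Later converses follow the same outline for erasures~\cite{BS14}, larger alphabets~\cite{CJL19}, power constraints~\cite{LDJLS18}, noisy channels~\cite{SRL21} and state-deterministic arbitrarily varying channels~\cite{ZJLS22}. In particular, the bound $\e^{O(1/\e)}$ recurs in~\cite{BS14,LDJLS18,SRL21}, and the lemma on distinct samples is used again in~\cite{ZJLS22}. The area is surveyed in the monograph~\cite{DJLSZ24}. We have not had access to its full text, and our comparisons are with the papers just cited.

\subsection{Main result}

Let $C(p)$ be the capacity of the causal channel, as defined in Section~\ref{sec:model}. For $0\le\bp\le p\le 1/4$ put
\[
\alpha=1-4(p-\bp),\qquad
B(p,\bp)=\alpha\left(1-H\left(\frac{\bp}{\alpha}\right)\right),
\]
with $B(p,\bp)=0$ when $\alpha=0$.

\begin{theorem}[Dey, Jaggi, Langberg and Sarwate~\cite{DJLS13}]
\label{thm:main}
If $p\in[0,1/4]$, then
\[
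C(p)\le\min_{\bp\in[0,p]}B(p,\bp).
\]
If $p>1/4$, then $C(p)=0$.
\end{theorem}

Section~\ref{sec:proof} proves this theorem. Section~\ref{sec:finite} extracts from the same proof a bound on the error probability that is linear in the excess rate and holds at every block-length.

\subsection{Techniques and Proof Overview}

Calvin needs his decoy to carry a different message from Alice's and to be close to her codeword. The earlier proofs first secure distinct messages and then look for closeness among them. We estimate the two events separately and subtract. The codewords are close with probability at least $\e$, by Markov's inequality. The messages coincide with exponentially small probability, by counting. The second estimate is so much smaller than the first that we never need to know how the events interact. This removes the entropy estimates, the lemma on distinct samples and Tur\'an's theorem.

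We also replace the randomized push by two deterministic ones. One acts on the early disagreements between codeword and decoy, and the other on the late ones. Neither can overspend, so no concentration bound is needed.

The ingredients have precedents. Babbling is from~\cite{DJLS13}, and posterior sampling is from~\cite{LJD09}. The expected-distance computation is the averaging step in Plotkin's proof~\cite{Plo60}. Bassily and Smith~\cite{BS14} apply Markov's inequality to the average distance within a sample of many codewords, conditioned on their messages being distinct. The overview in~\cite{ZJLS22} remarks that two random words of a positive-rate code are within distance $(1+\e)n/2$ with probability $\Omega(\e)$. Our counting bound is the usual sphere-packing form of the strong converse (cf.~\cite{Wol57}), and posterior collision probabilities also appear in a recent attack on authentication~\cite{BPDK26}. Exchanging the two codewords is the standard symmetrization argument~\cite{CN88}, and our two pushes are a causal version of the textbook construction of a word midway between two codewords. What we contribute is the shorter route through these ideas.

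\section{Model and preliminaries}
\label{sec:model}

Logarithms are binary, and $H$ is the binary entropy function.

A \emph{code} of block-length $n$ with $M$ messages has rate $R=\frac1n\log M$. The message $U$ is uniform on $\{1,\dots,M\}$. Alice draws her codeword $\bX\in\{0,1\}^n$ from an arbitrary distribution depending on $U$. Bob receives $\bY\in\{0,1\}^n$ and outputs $\Psi(\bY,W)$, where his private randomness $W$ is independent of the message, the encoding and the attack.

A \emph{causal strategy} for Calvin may depend on the code. It determines each $Y_i$ from $X_1,\dots,X_i$ and his private randomness. It is \emph{admissible} if it never flips more than $pn$ bits. The \emph{average error probability} $P_e$ of the code is the supremum of $\Pr[\Psi(\bY,W)\ne U]$ over admissible causal strategies. Calvin's randomness is only a convenience, since he can fix it to its most favorable value.

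A rate $R_0$ is \emph{achievable} if, for each $\delta>0$, there are codes of arbitrarily large block-length with $R\ge R_0$ and $P_e\le\delta$. The \emph{capacity} $C(p)$ is the supremum of the achievable rates. An upper bound on $C(p)$ also applies to deterministic codes and to the maximal error criterion.

For $0\le y\le x$ let $G(x,y)=x(1-H(y/x))$, with $G(0,0)=0$. This function is continuous and homogeneous of degree one, and $B(p,\bp)=G(\alpha,\bp)$. For integers $0\le k\le a$, the standard estimate $\binom ak\ge 2^{aH(k/a)}/(a+1)$~\cite[Theorem~11.1.3]{CT06} reads
\begin{equation}
\frac{2^a}{\binom ak}\le(a+1)\,2^{G(a,k)}.
\label{eq:binom}
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Fix $0\le\bp\le p\le1/4$, a number $\e\in(0,1]$, and a code of block-length $n$ with $M=2^{nR}$ messages. Set
\begin{align*}
k&=\lfloor\bp n\rfloor, & s&=\lfloor pn\rfloor-k,\\
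a&=n-4s, & \ell&=\min\{n,\;a+\lceil\e n\rceil\}.
\end{align*}
Since $4(k+s)\le n$, we have $0\le k\le a\le\ell\le n$. Calvin has two strategies, which differ only in their last step.

\begin{itemize}
\item {\bf (``Babble'')} He flips a uniformly random set of $k$ of the first $\ell$ bits. Let $\bZ\in\{0,1\}^\ell$ be the prefix that Bob receives. Calvin knows $\bZ$, and with fresh randomness he draws a \emph{decoy} $(U',\bX')$ from the conditional distribution of $(U,\bX)$ given $\bZ$.

\item {\bf (``Push'')} Call a position $i>\ell$ a \emph{disagreement} if $X_i\ne X'_i$, and number the disagreements $1,2,\dots$ as they occur. The \emph{early} strategy flips those numbered $1,\dots,s$. The \emph{late} strategy flips those numbered $s+1,\dots,2s$. (Some of these may never occur.)
\end{itemize}

Both strategies are causal, and both flip at most $k+s\le pn$ bits. By construction,
\begin{equation}
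\text{given $\bZ$, the pairs $(U,\bX)$ and $(U',\bX')$ are i.i.d.}
\label{eq:iid}
\end{equation}
Let $D$ be the total number of disagreements. We show that the decoy rarely carries Alice's message, that it is often close to her codeword, and that a close decoy with another message confuses Bob.

\begin{claim}
\label{cl:distinct}
$\Pr[U'=U]\le 2^\ell\big/\bigl(M\binom\ell k\bigr)$.
\end{claim}

\begin{IEEEproof}
Given $U$ and $\bX$, the prefix $\bZ$ is uniform on a set of size $\binom\ell k$. Hence $\Pr[U=u,\bZ=\bz]\le1/\bigl(M\binom\ell k\bigr)$ for all $u$ and $\bz$. Summing over $u$ and over the at most $2^\ell$ values $\bz$ of positive probability,
\begin{align*}
\Pr[U'=U]&=\sum_{\bz,u}\Pr[U=u,\bZ=\bz]\,\Pr[U'=u\mid\bZ=\bz]\\
&\le\frac{1}{M\binom\ell k}\sum_{\bz,u}\Pr[U'=u\mid\bZ=\bz]
\le\frac{2^\ell}{M\binom\ell k}.
\end{align*}
\end{IEEEproof}

\begin{claim}
\label{cl:close}
$\Pr[D\le2s]\ge\e$.
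\end{claim}

\begin{IEEEproof}
Two i.i.d.\ bits of mean $\theta$ differ with probability $2\theta(1-\theta)\le1/2$. So~\eqref{eq:iid} gives $\mathbb E[D]\le(n-\ell)/2$. Since $4s\le n$,
\[
n-\ell=\max\{0,\;4s-\lceil\e n\rceil\}\le4s(1-\e).
\]
By Markov's inequality,
\[
\Pr[D\ge2s+1]\le\frac{2s(1-\e)}{2s+1}\le1-\e .
\]
\end{IEEEproof}

\begin{claim}
\label{cl:sym}
$2P_e\ge\Pr[D\le2s\text{ and }U'\ne U]$.
\end{claim}

\begin{IEEEproof}
Write $\early(\bz,\bx,\bx')$ and $\late(\bz,\bx,\bx')$ for the words Bob receives under the two strategies when the babbled prefix is $\bz$, Alice's codeword is $\bx$, and the decoy codeword is $\bx'$. If $D\le2s$, then
\begin{equation}
\early(\bZ,\bX,\bX')=\late(\bZ,\bX',\bX).
\label{eq:mid}
\end{equation}
Indeed, both words start with $\bZ$, follow $\bX'$ on the first $s$ disagreements, follow $\bX$ on the remaining disagreements, and take the common value of $\bX$ and $\bX'$ elsewhere.

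As both strategies are admissible,
\begin{align*}
P_e&\ge\Pr[\Psi(\early(\bZ,\bX,\bX'),W)\ne U],\\
P_e&\ge\Pr[\Psi(\late(\bZ,\bX,\bX'),W)\ne U]\\
&=\Pr[\Psi(\late(\bZ,\bX',\bX),W)\ne U'].
\end{align*}
The equality holds because, by~\eqref{eq:iid}, exchanging $(U,\bX)$ with $(U',\bX')$ preserves the joint distribution of all the variables. When $D\le2s$, the decoder outputs in the first and third lines are equal by~\eqref{eq:mid}. If also $U'\ne U$, this common output differs from at least one of $U$ and $U'$. Adding the two bounds proves the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The three claims give
\[
2P_e\ge\Pr[D\le2s]-\Pr[U'=U]\ge\e-\frac{2^\ell}{M\binom\ell k}.
\]
Using $\ell\le a+\e n+1$, $\binom\ell k\ge\binom ak$ and~\eqref{eq:binom}, we obtain
\begin{equation}
2P_e\ge\e-2(n+1)\,2^{\,G(a,k)+\e n-nR}.
\label{eq:main}
\end{equation}
As $n\to\infty$ we have $G(a,k)/n=G(a/n,k/n)\to B(p,\bp)$. Given $R_0>B(p,\bp)$, choose $\e\in(0,1]$ smaller than $R_0-B(p,\bp)$. The last term of~\eqref{eq:main} then tends to zero, uniformly over codes of rate at least $R_0$. All sufficiently long codes of such rates therefore have $P_e\ge\e/4$, and $R_0$ is not achievable. Thus $C(p)\le B(p,\bp)$ for every $\bp\in[0,p]$.

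For $p>1/4$, a larger budget can only help Calvin, so $C(p)\le C(1/4)\le B(1/4,0)=0$.
\end{IEEEproof}

\section{Improved bounds on the probability of error}
\label{sec:finite}

Two quantitative statements accompany Theorem~\ref{thm:main} in~\cite{DJLS13}. A stochastic code whose rate exceeds the bound by $\e+O(1/\sqrt n)$ has error probability at least $\e^{O(1/\e)}$. A long deterministic code whose rate exceeds it by $\e$ has error probability at least $(1-o(1))\e/256$. Keeping track of the rounding in~\eqref{eq:main} improves both.

\begin{theorem}
\label{thm:finite}
There is an absolute constant $c$ with the following property. For $0\le\bp\le p\le1/4$, $\e\in(0,1]$ and $n\ge1$, every stochastic code of block-length $n$ and rate
\[
R\ge B(p,\bp)+\e+\frac{c\log(n+1)}{n}
\]
has $P_e\ge\e/4$.
\end{theorem}

\begin{IEEEproof}
Let $\phi(x)=x\log x$, with $\phi(0)=0$. Then
\[
G(x,y)=x-\phi(x)+\phi(y)+\phi(x-y).
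\]
The numbers $a$, $k$, $a-k$ are within $4$ of $\alpha n$, $\bp n$, $(\alpha-\bp)n$ respectively, and all six lie in $[0,n]$. The function $|\phi'(x)|=|\log(ex)|$ is integrable on $[0,1]$ and is at most $\log(en)$ on $[1,n]$. Hence, for an absolute constant $c_0$,
\[
G(a,k)\le nB(p,\bp)+c_0\log(n+1).
\]
Take $c=c_0+5$, and apply~\eqref{eq:main} with $\e'=\max\{\e,1/n\}$ in place of $\e$. Since $\e'n\le\e n+1$,
\[
2P_e\ge\e'-\frac{4}{(n+1)^4}\ge\e'-\frac1{2n}\ge\frac{\e'}2\ge\frac\e2 .
\]
\end{IEEEproof}

\section{Concluding remarks}

The converse for causal bit-flips needs only one decoy. Because the decoy carries Alice's message with exponentially small probability, that event can simply be subtracted, and stochastic codes become no harder to treat than deterministic ones. The same subtraction may shorten the converses for the other causal models mentioned in the introduction. We have not determined whether the linear dependence on $\e$ in Theorem~\ref{thm:finite} is of the right order in the range of $p$ where $C(p)<1-H(p)$.

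\end{document}
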